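\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\md}{\mathrm{md}}
\newcommand{\tow}{\mathit{tow}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{The Tower Lower Bound for Modal Satisfiability by Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Achilleos, Lampis and Mitsou showed that, unless P=NP, satisfiability in the
modal logic K of one-variable formulae of modality depth $d$ cannot be decided
in time $f(d)\cdot poly(|\phi|)$ with $f(d)$ an exponential tower of height
$d-5$. We give a short, self-contained proof. The reduction only substitutes
modal formulae for the variables of a propositional formula, and it is verified
by one induction in one fixed Kripke structure. It also raises the height of
the tower from $d-5$ to $d$, and gives height $d-1$ for formulae without
variables.
\end{abstract}

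\section{Introduction}

This paper is about the way the cost of deciding satisfiability in the modal
logic K grows with the nesting of modalities. The problem is PSPACE-complete
\cite{lad}, and forbidding propositional variables does not make it easier
\cite{CR}. On the other hand, Halpern \cite{Hal} showed that linear time
suffices once both the number of variables and the modality depth are fixed.

Achilleos, Lampis and Mitsou \cite{ALM} examined the constant hidden in
Halpern's result. They bounded it by a tower of exponentials, and their main
theorem says that a tower is necessary: unless P=NP, no algorithm handles
one-variable formulae of depth $d$ in time $O(\tow(d-5))\cdot poly(|\phi|)$.
Here $\tow(0)=0$ and $\tow(h+1)=2^{\tow(h)}$.

We know of no proof of this theorem other than theirs, which follows the method
of Frick and Grohe \cite{FG} and describes the syntax of a CNF formula inside a
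Kripke structure. It uses four layers of gadgets, for numbers, literals,
clauses and the whole formula. A fifth gadget says that each clause has a true
literal, and a sixth says that all occurrences of a variable get the same
value. Both directions of the correctness proof pass through all of
these.\footnote{Our comparisons refer to the arXiv text of \cite{ALM}.}

\medskip
\textit{\textbf{Our contribution}}
We show that the syntax of the CNF formula need not be described at all, since
modal logic already has the Boolean connectives that evaluate it. We keep the
formula as it is and replace its $n$ variables by $n$ very shallow modal
formulae which can take any combination of truth values. One recursive
definition thus takes the place of the six gadgets. Consistency between
occurrences of a variable is automatic, one direction of the correctness proof
is immediate, and the other is an induction of a few lines. No depth is spent
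on clauses or literals, and the bound improves from $\tow(d-5)$ to any
polynomial in $\tow(d)$ (Theorem~\ref{thm:lower}).

The ingredients are known. Simulating variables by independent modal formulae
is Halpern's technique \cite{Hal}, which was carried over to variable-free
formulae by Chagrov and Rybakov \cite{CR}; the depth of their formulae is
linear in the number of variables simulated. Kudinov and Rybakov \cite{KR} also
use substitutions to prove NP-hardness of variable-free fragments. Naming a
number through the names of its bit positions is the source of the tower in
\cite{FG} and \cite{ALM}, as it is here. Our formulae are a variant of Fine's
normal forms \cite{Fine}. Our Kripke structure is Ackermann's coding of the
hereditarily finite sets \cite{Ack}, and these sets also serve as Kripke
structures in the succinctness bounds of Hella and Vilander \cite{HV}. What we
add is the observation that Halpern's substitution can be performed with the
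recursive names themselves, and that the lower bound then needs nothing else.
The only result we assume is the NP-completeness of CNF satisfiability.

\medskip
\textit{\textbf{Notation}}
Modal formulae are built from variables and $\top$ using $\neg,\land,\lor$ and
$\Diamond$, and $\Box$ abbreviates $\neg\Diamond\neg$. A Kripke structure $\M$
consists of states, a binary relation $R$ on them, and a truth assignment at
each state. If $sRt$ we call $t$ a successor of $s$. We have
$(\M,s)\models\Diamond\phi$ when $(\M,t)\models\phi$ for some successor $t$ of
$s$, and the Boolean connectives are evaluated within a state. A formula is
satisfiable in K if it holds at some state of some structure. We write
$|\phi|$ for the length of $\phi$ as a string. For a natural number $s$ we
write $s[i]$ for its $i$-th bit, so that $s=\sum_{i\ge0}s[i]\,2^i$.

\section{Modal Depth}\label{sec:depth}

In this section we define the reduction, check that it is correct, bound the
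depth and length of its output, and deduce the lower bound.

\begin{definition}
The modality depth $\md(\phi)$ is the largest number of modal operators on a
branch of the syntax tree of $\phi$.
\end{definition}

For $0\le i<n$ we define a formula $B^n_i$ in the single variable $y$. Its
intended meaning is ``bit $i$ of this $n$-bit number is $1$''.

\begin{itemize}
\item For $n=1$, let $B^1_0\equiv y$.
\item For $n\ge2$, put $k=\lceil\log_2 n\rceil$, so that
$1\le k\le 2^{k-1}<n\le 2^k$, and let
\[
B^n_i\;\equiv\;\Diamond\Bigl(\;\bigwedge_{j<k,\ i[j]=1}B^k_j\;\land
\bigwedge_{j<k,\ i[j]=0}\neg B^k_j\Bigr).
\]
\end{itemize}

For instance, $B^2_0\equiv\Diamond\neg y$, $B^2_1\equiv\Diamond y$ and
$B^4_2\equiv\Diamond(\Diamond y\land\neg\Diamond\neg y)$. Below, $k$ always
stands for $\lceil\log_2 n\rceil$.

Let $\phi_p$ be a propositional formula whose variables are exactly
$x_0,\ldots,x_{n-1}$, with $n\ge1$. The reduction replaces each $x_i$ by
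$B^n_i$, and so outputs
\[
\phi_m\;\equiv\;\phi_p(B^n_0,\ldots,B^n_{n-1}).
\]

\begin{lemma}\label{lem:correct}
The formula $\phi_m$ is satisfiable in K exactly when $\phi_p$ has a satisfying
assignment.
\end{lemma}

\begin{proof}
If $\phi_m$ holds at a state, then the truth values of
$B^n_0,\ldots,B^n_{n-1}$ at that state satisfy $\phi_p$.

For the converse, let $\M$ have the natural numbers as states, with $sRt$ iff
$s[t]=1$, and with $y$ true at the odd numbers. We claim that for all $i<n$ and
$s<2^n$,
\begin{equation}\label{eq:bit}
(\M,s)\models B^n_i\quad\Longleftrightarrow\quad s[i]=1.
\end{equation}
For $n=1$ this holds by the choice of $y$. Let $n\ge2$. Every successor $t$ of
$s$ has $t<n\le2^k$. By induction, the conjunction under the diamond of $B^n_i$
therefore holds at $t$ iff $t[j]=i[j]$ for all $j<k$. As $t,i<2^k$, this means
$t=i$. So $B^n_i$ holds at $s$ iff $i$ is a successor of $s$, which is
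(\ref{eq:bit}).

Now read a satisfying assignment of $\phi_p$ as the bits of a number $s<2^n$.
By (\ref{eq:bit}), $(\M,s)\models\phi_m$. \qed
\end{proof}

\begin{lemma}\label{lem:small}
We have $\tow(\md(\phi_m))<n$, and $\phi_m$ can be computed from $\phi_p$ in
polynomial time.
\end{lemma}

\begin{proof}
The formulae $B^n_i$, and hence $\phi_m$, have depth $d_n$, where $d_1=0$ and
$d_n=d_k+1$. We have $\tow(d_1)=0<1$, and for $n\ge2$ induction gives
\[
\tow(d_n)=2^{\tow(d_k)}\le2^{k-1}<n.
\]

Let $\ell_n=\max_i|B^n_i|$. The definition gives $\ell_n\le Ck\,\ell_k$ for an
absolute constant $C$. For all but finitely many $n$ we have $Ck^2\le n$, and
then $\ell_n/n\le\ell_k/k$. Since $k<n$, the ratio $\ell_n/n$ is bounded. Thus
$|\phi_m|=O(n\,|\phi_p|)$, and unfolding the definition writes out $\phi_m$ in
polynomial time. \qed
\end{proof}

\begin{theorem}\label{thm:lower}
Suppose that satisfiability in K of one-variable formulae $\phi$ of modality
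depth $d$ can be decided in time $f(d)\cdot poly(|\phi|)$, where
$f(d)=O(\tow(d)^c)$ for some constant $c\ge1$. Then P=NP. In particular, this
conclusion holds if $f(d)=O(\tow(d-5))$.
\end{theorem}

\begin{proof}
Given a CNF formula $\phi_p$ with $n$ variables, compute $\phi_m$ and run the
assumed algorithm on it. By Lemma~\ref{lem:correct} this decides whether
$\phi_p$ is satisfiable. By Lemma~\ref{lem:small} we have
$f(\md(\phi_m))=O(n^c)$, and the total time is polynomial in $|\phi_p|$. \qed
\end{proof}

The variable $y$ was needed only to tell state $1$ from state $0$, and one more
level of depth does this equally well.

\begin{corollary}\label{cor:zero}
The same holds for formulae without variables, with $f(d)=O(\tow(d-1)^c)$.
\end{corollary}

\begin{proof}
Take $B^1_0\equiv\Diamond\top$. In $\M$, state $1$ has a successor and state
$0$ has none. So (\ref{eq:bit}) still holds for $n=1$, and the rest of the
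proof of Lemma~\ref{lem:correct} is unchanged. The length of $\phi_m$ grows by
at most a constant factor, and its depth becomes $d=d_n+1$. Hence
$\tow(d-1)<n$, and we finish as in Theorem~\ref{thm:lower}. \qed
\end{proof}

\section{Conclusions and Open Problems}

We have derived the tower lower bound of \cite{ALM} from a single fact: one
level of modality depth turns $k$ independent formulae into $2^k$ independent
formulae.

A small gap remains. For variable-free formulae of depth $d$, the algorithm in
the proof of Theorem~1 of \cite{ALM} runs in time polynomial in $\tow(d+1)$ and
$|\phi|$. Corollary~\ref{cor:zero} excludes time polynomial in $\tow(d-1)$ and
$|\phi|$ unless P=NP. For the level in between, our reduction would yield a
polynomial running time only when $n$ is polynomially related to the next value
of $\tow$. We do not know whether P$\neq$NP alone excludes that level.

\end{document}
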